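\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Renormalized pole trajectories from $S$- and $P$-wave $D\bar D^*$ interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive cutoff-independent pole trajectories for the $S$- and $P$-wave
$D\bar D^*$ interactions. The pion tensor force is kept to all orders, the
shorter-range forces are represented by a contact term, and the cutoff is
removed. The coupled $^3S_1$--$^3D_1$ equations are solved in closed form at
threshold, which gives the scattering lengths of all four $S$-wave channels.
In the $P$ wave an exact pole equation is obtained, and the $0^-(1^{--})$ and
$0^+(0^{-+})$ poles follow one curve whose scale is set by the $D^*D\pi$
coupling. When the contact term is a shell independent of angular momentum, the
$X(3872)$ fixes the position of the $1^{--}$ pole on this curve. With the
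$X(3872)$ at threshold, the pole lies at $3886-72i$~MeV and no parameter is
left free. The $X(3872)$ and a broad $G(3900)$ thus arise from the same
interaction. Finite-range and coupled-channel corrections are not included.
\end{abstract}
\maketitle

\section{Introduction}

Many of the XYZ states found since the $X(3872)$~\cite{Belle} lie near
two-hadron thresholds and are candidates for hadronic molecules. Most are
assigned to an $S$ wave, where a pole turns from a bound state into a virtual
state as the attraction weakens. In a $P$ wave it turns into a
resonance~\cite{Taylor,Hanhart}.

A prominent $P$-wave candidate is the $G(3900)$, with $J^{PC}=1^{--}$. BESIII
fitted it in $e^+e^-\to D\bar D$ with a Breit-Wigner mass of
$3872.5\pm14.2\pm3.0$~MeV and a width of $179.7\pm14.1\pm7.0$~MeV~\cite{BES}.
Its nature is debated~\cite{Husken,Ye}. Lin \textit{et al.}~\cite{Lin} obtained
it together with the $X(3872)$ in a one-boson-exchange (OBE) model with a cutoff
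near 0.5~GeV. A recent calculation in the complex momentum representation also
finds a $P$-wave resonance~\cite{Wu}.

Chen, Ding and He~\cite{CDH} followed the $S$- and $P$-wave poles of an OBE
model as functions of the cutoff, using a quasipotential Bethe-Salpeter
equation. They found four $S$-wave and two $P$-wave states, but not at a common
cutoff. Their $X(3872)$ is at threshold at 0.4~GeV, whereas their $1^{--}$ pole
is reported only above 0.9~GeV and reaches threshold at 1.07~GeV. They left
open whether one interaction produces both states, and noted that contact terms
and a consistent renormalization were missing. Nearly cutoff-independent
results with dynamical pions now exist for the $X(3872)$~\cite{dyn}. To our
knowledge, the $P$-wave poles have been calculated only at a finite cutoff.

In this work we carry out the renormalization analytically for a
nonrelativistic single-channel interaction. The exchanged pion is almost on
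shell, so its potential is close to a pure $1/r^3$ tensor force. An attractive
singular potential is renormalized by one short-distance
phase~\cite{Case,Beane}. The use of one phase for several partial waves is known
from atomic~\cite{GaoAM} and nuclear physics~\cite{PVRA}, and $S$- and $P$-wave
heavy-meson molecules were related at a finite cutoff in Ref.~\cite{NPV}. Our
$P$-wave calculation uses the Bessel-series method of Cavagnero~\cite{Cav} and
Gao~\cite{Gao}, which was applied to the convergence of pion exchange in
Refs.~\cite{Birse,PV}. The new results are the closed solution of the coupled
$S$--$D$ equations, the resulting exact relation between the $S$- and $P$-wave
poles, and the renormalized $D\bar D^*$ trajectories.

Section~\ref{frame} sets up the interaction and removes the cutoff.
Section~\ref{traj} derives the trajectories, and Sec.~\ref{summary} gives a
summary and the limitations.

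\section{Theoretical frame}\label{frame}

Let $\bm\psi_1(\bm r)$ and $\bm\psi_2(\bm r)$ be the $D^*\bar D$ and
$D\bar D^*$ wave functions. The vector index is the polarization, and $\bm r$
points from the anticharmed to the charmed meson. We choose phases such that
charge conjugation interchanges $\bm\psi_1(\bm r)$ and $\bm\psi_2(-\bm r)$. Then
$\bm\psi=\bm\psi_1+\eta\bm\psi_2$ has $CP=\eta=\pm1$, or $C=\eta(-1)^L$. For
isovector states $C$ refers to the neutral member.

In the static approximation, a direct diagram acts on each $\bm\psi_i$ and a
cross diagram interchanges them at the same $\bm r$. Each sector $(I,\eta)$
therefore has one local potential for all partial waves,
\begin{equation}
2\mu V=U_\parallel(r)\,\hat{\bm r}\hat{\bm r}
+U_\perp(r)\,(1-\hat{\bm r}\hat{\bm r}),\label{local}
\end{equation}
where $\mu$ is the reduced mass. The pion contributes~\cite{PV,Lin}
\begin{equation}
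V_\pi(\bm q)=-\eta\,\xi_I\,\frac{g^2}{2f_\pi^2}\,
\frac{\bm q\,\bm q}{\bm q^2+m_{\rm eff}^2},\qquad \xi_0=3,\quad \xi_1=-1,
\end{equation}
with $m_{\rm eff}^2=m_\pi^2-(m_{D^*}-m_D)^2$. We take $g=0.59$ and
$f_\pi=132$~MeV as in Ref.~\cite{CDH}, with $m_D=1867$~MeV and
$m_{D^*}=2009$~MeV. The threshold is at 3876~MeV. Since $|m_{\rm eff}|$ is only
about 37~MeV, we set it to zero. For $r>0$ this gives
\begin{equation}
U_\parallel=\frac{2b}{r^3},\qquad U_\perp=-\frac{b}{r^3},\qquad
b=\frac{\eta\xi_I}{3}\,b_0,\qquad
b_0=\frac{3\mu g^2}{4\pi f_\pi^2}=0.911~{\rm fm}.\label{pion}
\end{equation}
In each sector exactly one polarization is attractive. We write its potential
as $-\ell/r^3$, so that $\ell=b$ for $b>0$ and $\ell=2|b|$ for $b<0$.

Let $\bm e$ be a constant vector. The $0^-$ and $1^-$ waves are
$r\bm\psi=u\,\hat{\bm r}$ and $r\bm\psi=u\,\hat{\bm r}\times\bm e$. At energy
$E=k^2/2\mu$ they obey
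\begin{equation}
-u''+\frac{2u}{r^2}+Uu=k^2u,\label{P}
\end{equation}
with $U=U_\parallel$ for $0^-$ and $U=U_\perp$ for $1^-$. The $1^+$ wave is
\begin{equation}
r\bm\psi=2v\,\hat{\bm r}(\hat{\bm r}\cdot\bm e)
+w\,[\bm e-\hat{\bm r}(\hat{\bm r}\cdot\bm e)]
=\tfrac23(v+w)\,\bm e+(2v-w)\big(\hat{\bm r}\hat{\bm r}-\tfrac13\big)\bm e .
\end{equation}
Its $S$- and $D$-wave components are proportional to $v+w$ and $2v-w$, and
\begin{equation}
-v''+\frac{4v-2w}{r^2}+U_\parallel v=k^2v,\qquad
-w''+\frac{2w-4v}{r^2}+U_\perp w=k^2w .\label{S}
\end{equation}
Table~\ref{sectors} lists the channels. The two attractive isoscalar $P$ waves
are the ones in which Ref.~\cite{CDH} found poles.

\begin{table}[h]
\caption{The four sectors, with channels labeled by $I^G(J^{PC})$. The $J=2$
waves are not considered.}\label{sectors}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(I,\eta)$&$b$&$S$ wave&attractive $P$ wave&$\ell$ (fm)\\\hline
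$(0,+)$&$b_0$&$0^+(1^{++})$, $X(3872)$&$0^-(1^{--})$, $G(3900)$&0.91\\
$(0,-)$&$-b_0$&$0^-(1^{+-})$&$0^+(0^{-+})$&1.82\\
$(1,-)$&$b_0/3$&$1^+(1^{+-})$, $Z_c(3900)$&$1^-(1^{-+})$&0.30\\
$(1,+)$&$-b_0/3$&$1^-(1^{++})$&$1^+(0^{--})$&0.61
\end{tabular}
\end{ruledtabular}
\end{table}

One relation holds for every real potential of the form (\ref{local}). Let $u$
be a normalizable $1^-$ solution with $E\le0$. The $1^+$ trial function
$(v,w)=(0,u)$ has the same mean energy, but it does not satisfy the first of
Eqs.~(\ref{S}). By the variational principle, the lowest $1^+$ level lies
strictly below $E$. Hence the $G(3900)$ cannot be bound or at threshold if there
is no $1^{++}$ level below threshold, whatever the couplings, local form factors
and local contact terms. The same mechanism gives the $\Lambda$ doubling of
hybrid quarkonia~\cite{Berwein}.

We now represent all shorter-range forces by a shell of radius $R$,
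\begin{equation}
2\mu V_R=\theta(r-R)\,\frac{b\,(3\hat{\bm r}\hat{\bm r}-1)}{r^3}
+C(R)\,\delta(r-R).\label{shell}
\end{equation}
There is one constant $C$ in each sector, and it does not depend on the partial
wave. We let it run as
\begin{equation}
C(R)=\sqrt{\ell/R^3}\;T_R,\qquad T_R=\tan[\Theta(R)-\varphi],\qquad
\Theta(r)=2\sqrt{\ell/r}-\frac{3\pi}{4}.\label{run}
\end{equation}
The phase $\varphi$ is defined modulo $\pi$ and grows with the attraction.

To take the limit $R\to0$, put $y=2\sqrt{\ell/r}$ and write each radial function
as $r^{3/4}\chi(y)$. At fixed $k$, Eqs.~(\ref{S}) become
\begin{equation}
\partial_y^2\chi+\big[{\rm diag}(1,-\rho^2)+O(y^{-2})\big]\chi=0 .
\end{equation}
The attractive component is written first, and $\rho^2=2$ for $b>0$ and
$\rho^2=1/2$ for $b<0$. The centrifugal mixing and the energy appear only in the
$O(y^{-2})$ term, which is integrable. By Levinson's asymptotic
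theorem~\cite{CL}, there are four solutions that behave for $y\to\infty$,
together with their derivatives, as
\begin{equation}
\chi_1\sim\binom{\cos(\Theta-\varphi)}{0},\quad
\chi_2\sim\binom{\sin(\Theta-\varphi)}{0},\quad
\chi_3\sim\binom{0}{e^{-\rho y}},\quad
\chi_4\sim\binom{0}{e^{\rho y}} .
\end{equation}

The free solutions inside the shell have logarithmic derivatives of order $1/R$.
The matching condition is therefore $B\chi=0$, with
$B=\partial_y+T_R+O(1/y)$. Rescale $\chi_3$ and $\chi_4$ to unit size at the
shell. Up to terms that vanish as $R\to0$,
\begin{equation}
B\chi_1=0,\quad B\chi_2=\binom{\sec[\Theta(R)-\varphi]}{0},\quad
B\chi_3=\binom{0}{T_R-\rho},\quad B\chi_4=\binom{0}{T_R+\rho}.
\end{equation}
We take $R\to0$ through values at which $T_R$ is bounded and stays away from
$-\rho$. The allowed solutions are then $\chi_1+o(1)\chi_2+o(1)\chi_4$ and
$\chi_3+o(1)\chi_2+O(1)\chi_4$. At fixed $r$ the rescaled $\chi_3$ is
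exponentially large and the rescaled $\chi_4$ is exponentially small. The space
of solutions thus converges to the span of $\chi_1$ and $\chi_3$.

The same argument applies to the attractive case of Eq.~(\ref{P}), which has
only $\chi_1$ and $\chi_2$. In the limit, the repulsive component decays at the
origin and the attractive component behaves as
\begin{equation}
r^{3/4}\cos[\Theta(r)-\varphi],\qquad r\to0,\label{bc}
\end{equation}
with the same $\varphi$ in the $S$ and $P$ waves of a sector. The phase
$\varphi$ replaces the cutoff as the parameter along the trajectories.

\section{Pole trajectory of $D\bar D^*$ interaction}\label{traj}

As usual for a singular attraction, the limit $R\to0$ produces a tower of deep
levels outside the range of the model. We follow the poles that pass through
threshold.

\subsection{$S$-wave pole trajectory}

Put $z=b/r$ and ${\cal D}=z\partial_z(z\partial_z+1)=r^2\partial_r^2$. At $k=0$,
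Eqs.~(\ref{S}) read
\begin{equation}
{\cal D}v=(4+2z)v-2w,\qquad {\cal D}w=(2-z)w-4v .\label{zero}
\end{equation}
Let $\Phi(x)$ be any solution of $x\Phi''+2\Phi'=\Phi$, and write
$\dot\Phi=x\Phi'$. Then Eqs.~(\ref{zero}) have the exact solutions
\begin{align}
x=-z:&\quad v_\perp=\frac{3\Phi}{z}+\frac{4\dot\Phi}{z^2},&
w_\perp&=\frac92\Phi+\frac{9\dot\Phi}{z}-\frac{4\dot\Phi}{z^2},\label{perp}\\
x=2z:&\quad v_\parallel=-\frac92\Phi+\frac{9(\dot\Phi-\Phi)}{z}
+\frac{8\dot\Phi}{z^2},&
w_\parallel&=\frac{6\Phi}{z}-\frac{8\dot\Phi}{z^2}.\label{par}
\end{align}
To verify them, note that the equation for $\Phi$ implies, for $x\propto z$,
\begin{align}
{\cal D}(z^{-n}\Phi)&=z^{-n}\big\{[x+n(n-1)]\Phi-2n\dot\Phi\big\},\nonumber\\
{\cal D}(z^{-n}\dot\Phi)&=z^{-n}\big\{(1-2n)x\Phi+[x+n(n+1)]\dot\Phi\big\}.
\end{align}
These identities give
\begin{align}
{\cal D}v_\perp&=-3\Phi+(12\Phi-10\dot\Phi)/z+24\dot\Phi/z^2,\nonumber\\
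{\cal D}w_\perp&=-\tfrac92z\Phi+9\Phi-9\dot\Phi+(22\dot\Phi-12\Phi)/z
-24\dot\Phi/z^2,\nonumber\\
{\cal D}v_\parallel&=-9z\Phi-36\Phi+18\dot\Phi+(52\dot\Phi-48\Phi)/z
+48\dot\Phi/z^2,\nonumber\\
{\cal D}w_\parallel&=12\Phi+(48\Phi-28\dot\Phi)/z-48\dot\Phi/z^2,
\end{align}
which are the right-hand sides of Eqs.~(\ref{zero}).

For $|z|\to\infty$, the solution (\ref{perp}) is dominated by
$w\simeq\frac92\Phi$ and the solution (\ref{par}) by $v\simeq-\frac92\Phi$. The
short-distance conditions therefore select
\begin{equation}
\Phi(x)=\frac{2K_1(2\sqrt x)}{\sqrt x}\quad(x>0),\qquad
\Phi(x)=\frac{\pi Y_1(2\sqrt{|x|})+\pi\cot\varphi\,J_1(2\sqrt{|x|})}{\sqrt{|x|}}
\quad(x<0).
\end{equation}
Both functions have the small-$x$ expansion
\begin{equation}
\Phi=\frac1x+\lambda-1+\Big(\frac\lambda2-\frac54\Big)x+\dots,\qquad
\dot\Phi=-\frac1x+1+\Big(\frac\lambda2-\frac34\Big)x+\dots
\end{equation}
Here $\lambda=\ln|x|+2\gamma_E+t$, with $t=0$ for $x>0$ and $t=\pi\cot\varphi$
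for $x<0$. At large $r$ the $D$- and $S$-wave components become
\begin{align}
2v_\perp-w_\perp&=\frac{12}{z^3}-\frac3{z^2}-\frac{3}{2z}+O(\ln|z|),&
v_\perp+w_\perp&=\frac6{z^2}+\frac{3\lambda_\perp+\frac32}{z}
+6-\frac32\lambda_\perp+o(1),\nonumber\\
2v_\parallel-w_\parallel&=-\frac{12}{z^3}+\frac3{z^2}+\frac{3}{2z}+O(\ln|z|),&
v_\parallel+w_\parallel&=-\frac6{z^2}+\frac{\frac{39}4-3\lambda_\parallel}{z}
-\frac32+\frac32\lambda_\parallel+o(1).
\end{align}
Up to normalization, the sum of the two solutions is the only combination
without a growing $D$ wave. Its $S$-wave component is
\begin{equation}
v+w\to\Big(3\tau+\frac{45}4\Big)\frac rb+\frac{9-3\tau}2,\qquad
\tau=\lambda_\perp-\lambda_\parallel=s\pi\cot\varphi-\ln2,
\end{equation}
where $s={\rm sgn}\,b$. Comparing this with $r-a$, we obtain the scattering
length
\begin{equation}
a=\frac b2-\frac{27\,|b|}{8\,(\pi\cot\varphi+sc)},\qquad
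c=\frac{15}4-\ln2 .\label{a}
\end{equation}
This formula is exact and covers all four $S$-wave channels.

An $S$-wave pole reaches threshold when $a$ diverges, which happens at
\begin{equation}
\varphi_S=-s\arctan\frac{\pi}{15/4-\ln2}=-0.799\,s .\label{phiS}
\end{equation}
Near this point the standard threshold relation $k\simeq i/a$~\cite{Taylor}
gives the trajectory to first order,
\begin{equation}
k\simeq i\,\frac{8(\pi^2+c^2)}{27\pi|b|}\,(\varphi-\varphi_S)
=1.81\,i\,\frac{\varphi-\varphi_S}{|b|}.
\end{equation}
In every channel the pole is a virtual state for $\varphi<\varphi_S$ and a bound
state for $\varphi>\varphi_S$. In Ref.~\cite{CDH} the isoscalar poles were only
bound and the isovector $1^{++}$ pole was only virtual. Neither restriction
survives the inclusion of a contact term. The $Z_c(3900)$ and the isovector
partner of the $X(3872)$ belong to sectors with their own phases. They can
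therefore be virtual while the $X(3872)$ is at threshold, although their
positions are not predicted.

\subsection{$P$-wave pole trajectory}

We solve Eq.~(\ref{P}) with $U=-\ell/r^3$ by a Bessel series~\cite{Cav,Gao}.
Define
\begin{equation}
\gamma=-ik,\qquad h=\frac{\gamma\ell}{2},\qquad Q(n)=n\Big(n^2-\frac94\Big),
\end{equation}
and let $n$ run over $\nu+\mathbb Z$, where $2\nu$ is not an integer. Bessel's
equation and the recurrence relation for $Z_n=I_{\pm n}(\gamma r)$ give
\begin{equation}
\Big(r^2\partial_r^2-\gamma^2r^2-2+\frac\ell r\Big)\,n\sqrt r\,Z_n
=\sqrt r\,\big[Q(n)Z_n+h(Z_{n-1}-Z_{n+1})\big].
\end{equation}
Thus $u_\pm=\sqrt r\sum_n ne_nI_{\pm n}(\gamma r)$ are solutions if
\begin{equation}
Q(n)e_n+h(e_{n+1}-e_{n-1})=0 .\label{rec}
\end{equation}
With the continued fraction $T(n)=Q(n)+h^2/T(n+1)$, we set $e_\nu=1$ and
\begin{equation}
e_{\nu\pm j}=\prod_{i=1}^{j}\frac{h}{T(\pm\nu+i)},\qquad j\ge1 .
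\end{equation}
Since $Q$ is odd, Eq.~(\ref{rec}) holds for all $n\ne\nu$. At $n=\nu$ it
determines the index,
\begin{equation}
Q(\nu)+\frac{h^2}{T(1+\nu)}-\frac{h^2}{T(1-\nu)}=0 .\label{char}
\end{equation}
The coefficients decrease as $|h|^j/(j!)^3$ up to powers of $j$, so both series
converge for all $r\neq0$. Their difference
\begin{equation}
u_--u_+=\frac2\pi\sqrt r\sum_n ne_n\sin(\pi n)K_n(\gamma r)\label{jost}
\end{equation}
behaves as $e^{ikr}$ at large $r$. A pole occurs when this outgoing solution
satisfies Eq.~(\ref{bc}).

To find its short-distance form, introduce
\begin{equation}
{\cal G}(n)=\Gamma(n+1)\Gamma\big(n-\tfrac12\big)\Gamma\big(n+\tfrac52\big),
\qquad F(\nu)=\prod_{i\ge1}\frac{T(\nu+i)}{Q(\nu+i)},\qquad
N(\nu)=\frac{h^{-\nu}{\cal G}(\nu)}{F(\nu)} .
\end{equation}
Because $Q(n)={\cal G}(n)/{\cal G}(n-1)$, we have
$e_n\simeq h^nN(\nu)/{\cal G}(n)$ for $n=\nu+j$ and $j\to\infty$. Now expand
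$u_-/\sqrt r$ in powers of $\zeta=\ell/r$. For large $n$, the coefficient of
$\zeta^n$ comes from the leading term $(\zeta/h)^n\Gamma(n)\sin(\pi n)/\pi$ of
$I_{-n}$. The terms from $I_{-n-2},I_{-n-4},\dots$ are smaller by a factor
$O(n^{-5})$. The coefficient is therefore
\begin{equation}
\frac{\sin\pi\nu}{\pi}\,N(\nu)\,\frac{(-1)^j}{\Gamma(n+1)^2}\,[1+o(1)] .
\end{equation}
On the rays $\arg\zeta=\pm\pi$ the signs no longer alternate, and Laplace's
method gives
\begin{equation}
\sum_{j\ge0}\frac{(-1)^j\zeta^n}{\Gamma(n+1)^2}\simeq
e^{\pm i\pi\nu}\,\frac{e^{2\sqrt{|\zeta|}}}{2\sqrt\pi\,|\zeta|^{1/4}} .
\end{equation}
The differential equation has two solutions with
$u/\sqrt r\sim\zeta^{-1/4}e^{\pm2i\sqrt\zeta}$ throughout $|\arg\zeta|\le\pi$.
Each dominates on one of the two rays, so both coefficients are determined. On
the real axis,
\begin{equation}
u_-\simeq\frac{\sqrt r\,\sin\pi\nu}{\pi^{3/2}\zeta^{1/4}}\,N(\nu)
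\cos\Big(2\sqrt\zeta-\pi\nu-\frac\pi4\Big).
\end{equation}
The function $-u_+$ follows from $u_-$ by $\nu\to-\nu$. With
$\nu=\frac32-\delta$, the outgoing solution is thus proportional to
\begin{equation}
r^{3/4}\big[N(\nu)\cos(\Theta+\pi\delta)+N(-\nu)\cos(\Theta-\pi\delta)\big].
\end{equation}
Comparison with Eq.~(\ref{bc}) gives the pole equation
\begin{equation}
\tan\varphi=\tan\pi\delta\;\frac{W-1}{W+1},\qquad
W=h^{2\nu}\,\frac{{\cal G}(-\nu)F(\nu)}{{\cal G}(\nu)F(-\nu)} .\label{pole}
\end{equation}
Bound states have $\arg h=0$ and resonances have $-\pi<\arg h<-\pi/2$.

Equations~(\ref{char}) and (\ref{pole}) define one curve in the plane of
$k^2\ell^2=-4h^2$ for all attractive $P$ waves. Its energy unit
$1/(2\mu\ell^2)$ is 24.3~MeV for the isoscalar $1^{--}$ channel and 6.06~MeV for
the isoscalar $0^{-+}$ channel. The two trajectories thus differ by a factor of
exactly four.

For small $h$ we have $T(1-\nu)\to1$ and $T(1+\nu)\to10$, so Eq.~(\ref{char})
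gives $\delta\simeq-h^2/5$. It follows that $T(3-\nu)\simeq-4h^2/5$,
$T(2-\nu)\to-9/4$ and $F(-\nu)\to2$. Since
${\cal G}(-\nu)/{\cal G}(\nu)\simeq-2/(9\delta)$, we find $W\simeq5h/9$ and
\begin{equation}
k^2\ell^2\Big[1+\frac{5i}9k\ell+O(k^2\ell^2)\Big]=-\frac{20}\pi\tan\varphi .
\label{thr}
\end{equation}
Both coefficients can be checked with the threshold solution
$u=\sqrt r\,J_3(2\sqrt{\ell/r})$. Its norm is $\int u^2dr=\ell^2/20$, and its
normalized tail is $\sqrt{5\ell/9}/r$.

For small $\varphi>0$, Eq.~(\ref{thr}) has a bound state and a virtual state,
with the virtual state closer to threshold. The latter has a small imaginary
part at higher order, from the logarithmic branch point at $k=0$. The poles meet
at $\varphi=0$. For $\varphi<0$ they form a resonance, whose width near
threshold is
\begin{equation}
\Gamma\simeq\frac{10}9\,k_R\ell\,E_R,\qquad E_R=\frac{k_R^2}{2\mu}.
\end{equation}

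Eliminating $\varphi$ between Eqs.~(\ref{a}) and (\ref{pole}) relates the $S$
and $P$ waves. For the $1^{++}$ scattering length $a_X$ and the $1^{--}$ pole,
the result is
\begin{equation}
\frac{\pi}{\tan\pi\delta}\,\frac{1+W}{1-W}
=\frac{15}4-\ln2+\frac{27}{8\,(a_X/b_0-\frac12)} .\label{main}
\end{equation}
This relation contains neither a cutoff nor a contact coupling. A $1^{--}$ pole
at threshold requires $a_X=b_0/2=0.46$~fm, which is incompatible with a shallow
$X(3872)$. For $a_X=\infty$ the phase is $\varphi=-0.799$, on the resonance
side. In the other isoscalar sector $\varphi_S$ has the opposite sign. A
$1^{+-}$ state at threshold thus places the $0^{-+}$ pole on the bound side.

\begin{table}[h]
\caption{The resonance trajectory, with poles in MeV. The $0^{-+}$ column refers
to the phase of its own sector, which is not fixed by $a_X$.}\label{roots}
\begin{ruledtabular}
\begin{tabular}{cccccc}
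$\varphi$&$\delta$&$k^2\ell^2$&$a_X$ (fm)&$0^-(1^{--})$&$0^+(0^{-+})$\\\hline
$0$&$0$&$0$&0.46&$3876$&$3876$\\
$-0.20$&$0.043-0.034i$&$0.86-0.68i$&0.70&$3897-16i$&$3881-4i$\\
$-0.40$&$0.053-0.080i$&$1.09-1.59i$&1.16&$3902-39i$&$3883-10i$\\
$-0.62$&$0.040-0.121i$&$0.85-2.46i$&2.7&$3897-60i$&$3881-15i$\\
$-0.799$&$0.0193-0.1432i$&$0.43-2.96i$&$\infty$&$3886-72i$&$3879-18i$
\end{tabular}
\end{ruledtabular}
\end{table}

The continued fractions converge after a few terms, and the roots in
Table~\ref{roots} were evaluated by hand. We give the intermediate values for
the last row so that it can be checked. For $\delta=0.0193-0.1432i$,
$h^2=-0.1077+0.7386i$ and $\arg h=-2.2838$,
\begin{align}
T(4-\nu)&=10.160-2.381i,&T(3-\nu)&=-0.0311-0.5999i,\nonumber\\
T(2-\nu)&=-2.2789-0.0335i,&T(1-\nu)&=1.0426-0.0989i,\nonumber\\
T(1+\nu)&=9.532+2.340i,&Q(\nu)&=-0.1763+0.6168i .
\end{align}
These values satisfy Eq.~(\ref{char}). The factors in Eq.~(\ref{pole}) are
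\begin{align}
h^{2\nu}&=1.081-0.622i,&{\cal G}(-\nu)/{\cal G}(\nu)&=-0.581-1.306i,\nonumber\\
F(\nu)&=1.0005+0.0025i,&F(-\nu)&=1.918-0.289i,\nonumber\\
W&=-0.652-0.649i,&\tan\pi\delta&=0.0499-0.4231i .
\end{align}
They give $\tan\varphi=-1.027$, in agreement with $-\pi/c=-1.028$. With the
$X(3872)$ at threshold, the $1^{--}$ pole is therefore at
\begin{equation}
M-\frac i2\Gamma=(3886-72i)~{\rm MeV}.\label{G}
\end{equation}
The physical $X(3872)$ lies about 4~MeV below the isospin-averaged threshold,
which suggests $a_X$ of 2--3~fm. For $a_X=2.7$~fm the pole moves only to
$3897-60i$~MeV. In both cases it is more than 50~MeV from threshold, outside the
region searched in Ref.~\cite{CDH}.

The $0^{-+}$ channel has the largest $\ell$ and should be the least sensitive to
the range of the other forces. Its trajectory passes through $3881-4i$~MeV,
close to the last point found in Ref.~\cite{CDH}, $3882-4i$~MeV. It also passes
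through $3881-15i$~MeV, close to the pole at $3879-14i$~MeV found in
Ref.~\cite{Lin} with a cutoff of 0.6~GeV.

For the $1^{--}$ channel our widths are 120--145~MeV. They are larger than the
55~MeV of the OBE model of Ref.~\cite{Lin} and the 93~MeV of Model II of
Ref.~\cite{Ye}, whose pole is at $3884-47i$~MeV. They are smaller than the
BESIII width, which is a Breit-Wigner parameter and not a pole position.

\section{Summary}\label{summary}

We have renormalized the single-channel $D\bar D^*$ interaction with the pion
tensor force and a contact term. The cutoff scans of Ref.~\cite{CDH} are
replaced by Eq.~(\ref{a}) for the four $S$-wave channels and by
Eq.~(\ref{pole}) for the attractive $P$ waves. The isoscalar $1^{--}$ and
$0^{-+}$ trajectories are copies of one curve, with scales fixed by the
$D^*D\pi$ coupling.

Within this framework, one interaction produces both the $X(3872)$ and the
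$G(3900)$. The two states cannot be at threshold together. A shallow $X(3872)$
is accompanied, through Eq.~(\ref{main}), by a $1^{--}$ resonance near 3.89~GeV
with a width of 120--145~MeV.

The results depend on the short-range interaction to different degrees. The
ordering of the $1^{++}$ and $1^{--}$ levels holds for every static local
potential. Equations~(\ref{a}) and (\ref{pole}) hold for any zero-range limit
that leaves an energy-independent phase. Equation~(\ref{main}) also requires the
$S$- and $P$-wave phases to be equal, which we derived for the shell
(\ref{shell}). A smooth form factor or a separate $P$-wave counterterm, as in
Ref.~\cite{NTvK}, can make them differ. The pole then lies at another point of
the same curve.

The equations are exact for the stated Hamiltonian, but that Hamiltonian is a
leading approximation. It omits isospin breaking, the $D\bar D\pi$ cut, the
$D\bar D$ and $D^*\bar D^*$ channels, charmonium mixing, and the finite range of
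the heavier exchanges. At the pole (\ref{G}) the momentum is
$|k|\simeq0.37$~GeV, about half of $m_\rho$. The corrections may therefore be
sizable, especially for the width, and we have not calculated them. For the
isovector $P$ waves, $\ell$ is comparable to the range of the omitted forces,
and we draw no conclusion about those channels.

\end{document}
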